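# The exact complexity of the two-variable logic of subwords

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-variable theory of words under the subword order was known to lie between PSPACE and doubly exponential alternating time. With regular predicates, no elementary bound was known. We prove that both theories are complete for doubly exponential alternating time with polynomially many alternations, and so are polynomial-time equivalent to Presburger arithmetic. The lower bound holds over two letters. The upper bound holds with threshold counting and with the alphabet as part of the input. Adding counting modulo 2 and 3 to the logic with regular predicates makes it non-elementary.

## 1. Introduction

Write $u\sqsubseteq v$ if $u$ is a scattered subword of $v$, $u\sqsubset v$ if moreover $u\ne v$, and $u\perp v$ if the two words are incomparable. Simon's congruence $u\sim_n v$ holds when $u$ and $v$ have the same subwords of length at most $n$. The *height* of a piecewise testable language is the least $n$ for which it is a union of $\sim_n$-classes.

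Karandikar, Kufleitner and Schnoebelen [4] showed that $\sim_n$ has $2^{\Theta(n^{k-1}\log n)}$ classes over a fixed $k$-letter alphabet. One motivation was to bound automata for piecewise testable languages. This bound was later applied to the complexity of the two-variable logic of subwords [6]. We determine that complexity.

The logic $\mathrm{FO}^2$ is interpreted in $(A^*,\sqsubseteq)$. It has two reusable variables $x,y$, a constant for every word, the connectives $\neg,\wedge,\vee$, and the usual quantifiers. This is the "basic logic" of [5]. Constants are written out in full, and subformulas are not shared.

The logic $\mathrm C^2_{\rm reg}$ adds predicates $x\in L$, with $L$ given by a nondeterministic finite automaton (NFA), and quantifiers $\exists^{\ge t}$, with $t$ in binary.

### Previous results

- Karandikar and Schnoebelen [5] proved that $\mathrm{FO}^2$ is PSPACE-hard and that it is decidable, even with regular predicates. Three variables give undecidability.
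- For $\mathrm{FO}^2$ they later proved a doubly exponential bound on the height of definable languages. With [4], this gives triply exponential automata and a 3-EXPTIME algorithm [6].
- Kuske and Schwarz [7] improved this to doubly exponential alternating time with linearly many alternations. They allow threshold counting, but their predicates must be piecewise testable.
- Kuske and Zetzsche [8] proved decidability for $\mathrm C^2_{\rm reg}$ extended by modulo counting and the cover relation. They left the complexity open.

To my knowledge, PSPACE-hardness was the best lower bound for $\mathrm{FO}^2$, and no elementary upper bound was known with arbitrary regular predicates.

### New results

Let $\mathcal C$ be the class of languages decided by alternating Turing machines in time $2^{2^{n^{O(1)}}}$ with $n^{O(1)}$ alternations. It contains 2-NEXPTIME and is contained in 2-EXPSPACE. Presburger arithmetic is $\mathcal C$-complete under polynomial-time reductions [1].

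**Theorem A.** Over every alphabet with at least two letters, truth of $\mathrm{FO}^2$ sentences is $\mathcal C$-hard under polynomial-time reductions.

**Theorem B.** Truth of $\mathrm C^2_{\rm reg}$ sentences is in $\mathcal C$, even when the alphabet is part of the input.

Thus every logic between $\mathrm{FO}^2$ and $\mathrm C^2_{\rm reg}$ is $\mathcal C$-complete.

**Theorem C.** Over four letters, $\mathrm{FO}^2$ with regular predicates and counting modulo 2 and 3 has no elementary decision procedure.

We also show that no exponential can be removed from the bounds on heights and automata obtained in [4, 6].

**Corollary D.** Over two letters, there are $\mathrm{FO}^2$ formulas of size $O(n)$ whose languages have height greater than $2^{2^n}$. There are also formulas of size $O(n)$ whose languages require NFAs with at least $2^{2^{2^n}}$ states.

Sections 2, 3 and 4 are independent, and notation is local to each.

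## 2. The lower bound

We work over $\{a,b\}$. For a larger alphabet, relativize the quantifiers to words containing no other letter. If $\varphi(x)$ is a formula, $\varphi(y)$ denotes the result of exchanging the two variable names.

We repeatedly use the observation behind [4, Lemma 3.2]. An embedding between words with equally many $a$'s must match the $a$'s in order, so it compares the intervening $b$-blocks one by one.

### 2.1 Defining very long words

As in Fischer and Rabin's lower bound for Presburger arithmetic [3], we iterate a multiplication. The previous formula must occur only once in each step. Their device for this uses additional variables. We instead encode upper and lower bounds in disjoint parts of a single language.

**Lemma 1.** Suppose $\varphi$ defines $\{w\}$, where $|w|_a=p\ge1$ and $|w|_b=q\ge2$. Then one can construct a formula of size $|\varphi|+O(1)$ defining the single word
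$$w'=(b^{q-1}a)^p\,b^{q-1}.$$

*Proof.* Let $U(x)$ be $\neg(a\sqsubseteq x\wedge b\sqsubseteq x)$, meaning that $x$ is unary. We build five formulas, each using its predecessor once. First,
$$\varphi_1(x)=\exists y\,\bigl[\varphi(y)\wedge\bigl(x=y\vee(U(x)\wedge x\not\sqsubseteq y)\bigr)\bigr]$$
defines $\{w\}\cup a^{>p}\cup b^{>q}$. Since $w$ is not unary,
$$\varphi_2(x)=U(x)\wedge\forall y\,\bigl[\varphi_1(y)\to\bigl((U(y)\wedge\neg(y\sqsubset x))\vee(\neg U(y)\wedge x\not\sqsubseteq y)\bigr)\bigr]$$
defines $\{a^{p+1},b^{q+1}\}$. Next,
$$\varphi_3(x)=\exists y\,\bigl[\varphi_2(y)\wedge\bigl((U(x)\wedge x\sqsubset y)\vee(\neg U(x)\wedge y\sqsubseteq x)\bigr)\bigr]$$
defines
$$a^{\le p}\ \cup\ b^{\le q}\ \cup\ \{x\text{ not unary}:|x|_a>p\text{ or }|x|_b>q\}.$$

Let $\varphi_4(x)=\forall y\,[\varphi_3(y)\to\chi(x,y)]$, where $\chi$ is the quantifier-free formula
$$\chi(x,y)=\begin{cases}x\ne y&\text{if }bab\sqsubseteq x,\\ U(y)\to y\sqsubseteq x&\text{if }bab\not\sqsubseteq x\text{ and }b\sqsubseteq x,\\ b\not\sqsubseteq y\to y\sqsubset x&\text{if }b\not\sqsubseteq x.\end{cases}$$
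It defines $T_+\cup T_-$, where
$$T_+=\{x:bab\sqsubseteq x,\ |x|_a\le p,\ |x|_b\le q\},\qquad T_-=\{a^ib^ja^l:i+l\ge p,\ j\ge q\}\cup a^{>p}.$$
Finally,
$$\varphi_5(x)=\forall y\,\bigl[\varphi_4(y)\to(y\sqsubseteq x\leftrightarrow bab\sqsubseteq y)\bigr]$$
says that $x$ contains every word of $T_+$ and no word of $T_-$. The biconditional joins two atoms, so expanding it has constant cost.

The word $w'$ contains no word of $T_-$. It contains every word of $T_+$, since such a word has at most $p$ letters $a$ and all its $b$-blocks have length at most $q-1$.

Conversely, let $x$ satisfy $\varphi_5$. As $ba^pb\in T_+$ and $a^{p+1}\in T_-$, we have $|x|_a=p$. By $T_-$, each of the $p+1$ possibly empty $b$-blocks of $x$ has length at most $q-1$. For each $i$, the set $T_+$ contains a word with $p$ letters $a$, with $q-1$ letters $b$ in block $i$, and with one $b$ in another block. So every block of $x$ has length $q-1$, and $x=w'$. ∎

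Say that a formula *names* $m$ if it defines $\{a^m\}$.

**Lemma 2.** In time polynomial in $n$, one can construct a formula of size $O(n)$ naming some $N\ge2^{2^n}$.

*Proof.* Apply Lemma 1 and then its version with the letters exchanged. The letter counts $(p,q)$ become $(p',q')$, where $q'=(p+1)(q-1)$ and $p'=(q'+1)(p-1)$. If $p,q>m\ge2$, then $p',q'>m^2$.

Start from $a^3b^3$ and perform $n$ such rounds. Then take the formula $\varphi_2$ for the resulting word and conjoin $b\not\sqsubseteq x$. ∎

### 2.2 Arithmetic on names

Each construction in this subsection and the next takes polynomial time and multiplies formula size by at most a constant. We will nest them only to bounded depth.

A word defined by $\varphi$ can be used as a constant. For example, it is a subword of $x$ if and only if $\exists y\,(\varphi(y)\wedge y\sqsubseteq x)$. The minimal and maximal elements of a definable set are also definable. Consequently:

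- From a definable word $w$ we obtain $a^{|w|_a}$ and $b^{|w|_b}$.
- From $a^m$ we obtain $a^{m+1}$, the word $a^{m-1}$ if $m>0$, and the predicate $|x|_a=m$. The same holds for $b$.

Fix $r$ and consider words $x=a^{e_0}ba^{e_1}\cdots ba^{e_r}$ with exactly $r$ letters $b$. Then
$$e_j\ge m\iff b^ja^mb^{r-j}\sqsubseteq x.$$
The test word is definable from a name for $m$: it is the only word with $m$ letters $a$ and $r$ letters $b$ that contains neither $b^{j+1}a$ nor $ab^{r-j+1}$. So we can express $e_j\ge m$, $e_j\le m$ and $e_j=m$.

**Lemma 3.** From names for $m,m'\ge1$ we obtain a definition of $b^m$, names for $m+m'$ and $mm'$, and, if $m\ge m'$, a name for $m-m'$.

*Proof.* For the sum, define $a^mba^{m'}$ and count its $a$'s. For the difference, define the word with one $b$, with $m$ letters $a$, and with $e_1=m'$. Its greatest subword in $a^*b$ is $a^{m-m'}b$.

Lemma 1 applied to $a^mb^2$ gives a word with $m+1$ letters $b$, from which we obtain $b^m$. Symmetrically, we can pass from $b^m$ to $a^m$.

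Finally, Lemma 1 applied to $a^mb^{m'+1}$ gives a word with $mm'+m'$ letters $b$. Pass to $a$'s and subtract $m'$. ∎

### 2.3 Encoding long strings

Fix $\Gamma=\{0,\dots,g-1\}$ with $g\ge2$. Let $H\ge1$ be named, and put $P=gH-1$. For $X\subseteq\{0,\dots,P\}$ with indicator sequence $\xi$, let
$$\langle X\rangle=b^{\xi_0}ab^{\xi_1}a\cdots ab^{\xi_P}.$$
Then $\langle X\rangle\sqsubseteq\langle X'\rangle$ if and only if $X\subseteq X'$. We can express the following properties of $x$.

1. *$x$ is some $\langle X\rangle$.* Say that $|x|_a=P$ and that no $y\sqsubseteq x$ with $|y|_a=P$ contains $bb$ but not $bab$.
2. *$|X|=h$, for named $h$.* Say that $|x|_b=h$.
3. *$\{i+d_1,\dots,i+d_r\}\subseteq X$ for some $i\in[i_0,i_1]$.* Here $r$ is fixed, and $i_0,i_1$ and $d_1<\dots<d_r$ are named. Say that $x$ has a subword $a^{e_0}b\cdots ba^{e_r}$ with $P$ letters $a$ such that $i_0+d_1\le e_0\le i_1+d_1$ and $e_j=d_{j+1}-d_j$ for $1\le j<r$.

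The *code* of $\sigma=\sigma_0\cdots\sigma_{h-1}\in\Gamma^h$, for $h\le H$, is
$$[\sigma]=\bigl\langle\{i+\sigma_iH:0\le i<h\}\bigr\rangle.$$
Thus
$$[\sigma]\sqsubseteq[\sigma']\iff\sigma\text{ is a prefix of }\sigma'.\tag{1}$$

The codes of strings of a named length $h$ are definable. Require that $|X|=h$, that $X$ avoid each interval $[sH+h,\,sH+H-1]$ with $s\in\Gamma$, and that $X$ contain no pair $\{i+sH,i+s'H\}$ with $0\le i<H$ and $s<s'$.

On these codes, item 3 expresses any condition
$$\exists i\in[i_0,i_1]:\quad\sigma_{i+d_1}=s_1,\ \dots,\ \sigma_{i+d_r}=s_r,\tag{2}$$
provided $i_1+d_r<h$. The offsets to use are $d_j+s_jH$. Their order is the lexicographic order of the pairs $(s_j,j)$, so it is known without evaluating any name.

### 2.4 Proof of Theorem A

Let $L\in\mathcal C$. On input $w$, an alternating machine for $L$ with binary branching makes at most $2^{2^m}$ steps in $m$ possibly empty phases, where $m$ is an even number polynomial in $|w|$. The phases are alternately existential and universal.

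Hence there is a deterministic polynomial-time one-tape machine $V$ such that, for every $N\ge2^{2^m}$,
$$w\in L\iff\exists z_1\,\forall z_2\cdots\forall z_m\in\{0,1\}^N:\ V\text{ accepts }w\#z_1\cdots z_m.\tag{3}$$
The machine $V$ simulates the alternating machine, taking the choices of phase $j$ from $z_j$. We may assume that $V$ never moves left of its input and repeats its final configuration forever.

Write configurations over a fixed alphabet $\Gamma$, attaching the state to the scanned symbol. Let $\square$ be the blank, and let $\gamma$ be $\square w\#$ with the initial state attached to its second symbol. Name $N\ge2^{2^m}$ by Lemma 2, and put
$$\ell=|\gamma|+mN,\qquad R=\ell^c,\qquad H=R^2.$$
Choose the constant $c$ so that $R$ exceeds the running time of $V$ plus $\ell+2$.

Concatenate the first $R$ configurations, each of width $R$. Every row begins and ends with a blank that is never visited. So, for a fixed function $f:\Gamma^3\to\Gamma$, the result is the unique $\sigma\in\Gamma^H$ that starts with $\gamma z_1\cdots z_m\square^{R+1-\ell}$ and satisfies
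$$\sigma_{i+R+1}=f(\sigma_i,\sigma_{i+1},\sigma_{i+2})\qquad(0\le i\le H-R-2).\tag{4}$$

For $1\le j\le m$, let $\psi_j$ define the codes of the strings in $\gamma\{0,1\}^{jN}$. Let $\psi_{m+1}$ define the codes of the strings of length $H$ that have blanks in positions $\ell,\dots,R$, satisfy (4), and contain an accepting state.

Each $\psi_j$ consists of a length condition and $O(|\gamma|)$ conditions of the form (2) or their negations. Every number involved is obtained by a bounded number of arithmetic operations from $N$ and from numbers polynomial in $|w|$. The latter are named by constants. So the formulas $\psi_j$ can be constructed in polynomial time.

Consider the sentence
$$\exists x\Bigl(\psi_1(x)\wedge\forall y\bigl((x\sqsubseteq y\wedge\psi_2(y))\to\exists x\,(y\sqsubseteq x\wedge\psi_3(x)\wedge\cdots)\bigr)\Bigr),$$
whose last quantifier is existential and uses $\psi_{m+1}$. By (1), its $j$-th quantifier, for $j\le m$, chooses $z_j$ and preserves the earlier choices. Its last quantifier asserts that the resulting computation accepts. By (3), the sentence is true exactly when $w\in L$. ∎

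### 2.5 Proof of Corollary D

Take $N$ from Lemma 2. Since $a^N\sim_Na^{N+1}$, the language $\{a^N\}$ has height greater than $N$.

Next take $g=2$ and $H=N$. The set of codes of strings in $\{0,1\}^N$ has a formula of size $O(n)$. Split $[\sigma]=u_\sigma v_\sigma$ after its $N$-th letter $a$. Then $u_\sigma v_{\sigma'}$ is in this set if and only if $\sigma=\sigma'$. In any NFA for the set, accepting runs on distinct codes must therefore be in distinct states at the split. So the NFA has at least $2^N$ states. ∎

## 3. The upper bound

With regular predicates, Simon's congruence is not enough, even when combined with the syntactic congruences of the predicates. For example, $(ab)^na(ab)^n$ is comparable with every word of $(ab)^*$, whereas $(ab)^naa(ab)^n$ is not. Yet these two words are $\sim_n$-equivalent and syntactically equivalent for $(ab)^*$. We show that only almost periodic words cause this difficulty, and we refine the congruence on them.

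Let the input have size $s$, and let $1\le k=|A|\le s$. Comparisons of a variable with a constant have small NFAs, so we treat them as regular predicates. Boolean transition matrices give a morphism $\eta:A^*\to M$ recognizing all the predicates, where $|M|\le\mu$ for an explicit $\mu=2^{O(s^2)}$ with $\mu\ge2$. Put
$$\pi=\mu!,\qquad t=2^s.$$
All thresholds in the input are at most $t$. Also $\eta(z)^n=\eta(z)^{n+\pi}$ for every word $z$ and every $n\ge\mu$.

### 3.1 A refinement of Simon's congruence

We use the following bound of Masopust and Thomazo [9], and include a proof.

**Lemma 4.** The prefixes of a word over $k$ letters lie in at most $\binom{n+k}{k}$ classes of $\sim_n$. The prefixes in any one class are consecutive.

*Proof.* The second claim holds because the set of subwords grows with the prefix. A new class can begin only where the leftmost embedding of a word of length at most $n$ ends. Let $G(k,n)$ be the supremum of the number of such positions, including position 0. Then $G(0,n)=G(k,0)=1$.

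If a letter is missing from the word, there are at most $G(k-1,n)$ such positions. Otherwise, let the shortest prefix containing all letters end at position $i$. At most $G(k-1,n)$ of the positions precede $i$. A leftmost embedding that ends at or after $i$ places its first letter at or before $i$. Its part after $i$ is a leftmost embedding of at most $n-1$ letters into the remaining suffix. Hence $G(k,n)\le G(k-1,n)+G(k,n-1)$, which gives the bound. ∎

A *defect* of $u$ is a position $i\le|u|-\pi$ with $u[i]\ne u[i+\pi]$. Let $\delta(u)$ be the number of defects. Three facts are immediate.

- Extending a word on either side does not decrease $\delta$.
- Inserting a letter changes $\delta$ by at most $\pi+1$.
- Cutting after each defect splits $u$ into $\delta(u)+1$ factors of period $\pi$.

For $n\ge\mu$, an *$n$-pump* replaces a factor $z^n$ by $z^{n+\pi}$, or conversely, where $|z|=\pi$. It preserves $\eta$. It preserves the $\sim_n$-class, since $z^n\sim_nz^{n+1}$. It preserves $\delta$, since doubling a factor of length $\pi$ does.

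Define $u\approx_nv$ to mean that one of the following holds:

- **(i)** $u$ and $v$ are connected by a possibly empty sequence of $n$-pumps;
- **(ii)** $\delta(u)>n$, $\delta(v)>n$, $u\sim_nv$ and $\eta(u)=\eta(v)$.

By the facts above, $\approx_n$ is a congruence that refines both $\sim_n$ and the kernel of $\eta$. If $N\ge n$, then $\approx_N$ refines $\approx_n$.

Fix $n\ge\mu$ and set
$$D=(n+1)\pi(n+\pi)+\mu\binom{n+k}{k},\qquad E=tD,\qquad N=5t\pi^4E^2.\tag{5}$$

A *loop* in a word $y=\alpha z\beta$ is a nonempty factor $z$ such that $\alpha z\approx_n\alpha$, the length $|z|$ divides $\pi^2$, and all powers of $z$ have period $\pi$. Deleting or repeating disjoint loops preserves the $\approx_n$-class.

**Lemma 5.** Every interval of $D$ positions in a word contains a loop.

*Proof.* Consider the first $(n+1)\pi(n+\pi)$ letters of the interval. If they form a word with at most $n$ defects, they contain a factor $c^{n+\pi}$ with $|c|=\pi$. Its last $\pi$ copies of $c$ form a loop.

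Otherwise, consider the $\mu\binom{n+k}{k}+1$ prefixes of the whole word that include these letters and end within the interval. All have more than $n$ defects. By Lemma 4, some $\mu+1$ consecutive ones are $\sim_n$-equivalent. Two of those have the same image under $\eta$, so they are $\approx_n$-equivalent. The factor between them has length at most $\mu$. This length divides $\pi$, so the factor is a loop. ∎

In particular, every class contains a word shorter than $D$, and $\approx_n$ has finite index.

### 3.2 Witnesses

As in [5], we split pairs of words according to the four relations $=,\sqsubset,\sqsupset,\perp$. For one of these relations $\theta$ and an $\approx_n$-class $K$, put
$$W_\theta(u,K)=\{y\in K:y\mathrel\theta u\}.$$

**Lemma 6.** In each row below, either all elements of $W_\theta(u,K)$ satisfy the condition, or at least $t$ elements do.

| $\theta$ | condition on $y$ |
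|---|---|
| $\sqsubset$ | $\lvert y\rvert<E$ |
| $\sqsupset$ | $\lvert y\rvert<(\lvert u\rvert+1)D+E$ |
| $\perp$ | $\lvert y\rvert<D$, or $\lvert u\rvert-E<\lvert y\rvert<\lvert u\rvert+E$ |

*Proof.* Start from an element $y$ violating the condition. We repeatedly delete or double a loop of length at most $D$. The length then crosses a permitted interval of $E=tD$ integers in steps of at most $D$, which produces $t$ distinct elements.

For $\sqsubset$, delete loops until the length is below $D$.

For $\sqsupset$, fix an embedding of $u$ in $y$. While $|y|\ge(|u|+1)D$, some $D$ consecutive positions are unused by the embedding. Delete a loop there.

For $\perp$ with $|y|\ge|u|+E$, delete loops until the length is below $|u|+D$. The words obtained do not contain $u$ and have length at least $|u|$, so they are incomparable with $u$.

For $\perp$ with $D\le|y|\le|u|-E$, double loops until the length exceeds $|u|-D$. The words obtained are not subwords of $u$ and have length at most $|u|$, so they too are incomparable with $u$. ∎

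Incomparability of words of similar length has a small certificate.

**Lemma 7.** Let $|v|=|u|+e$ with $e\ge0$. Then $u\perp v$ if and only if there are positions $1\le i_0\le\dots\le i_e\le|u|$ with $u[i_j]\ne v[i_j+j]$ for all $j$.

*Proof.* Here $u\perp v$ is equivalent to $u\not\sqsubseteq v$. After $j$ mismatches, the greedy embedding algorithm compares $u[i]$ with $v[i+j]$. If it fails, its first $e+1$ mismatches give the required positions.

Conversely, suppose that such positions exist and that $h$ is an embedding of $u$ in $v$. The function $h(i)-i$ is nondecreasing and takes values in $[0,e]$. By induction, $h(i_j)-i_j\ge j+1$. This is impossible for $j=e$. ∎

### 3.3 One quantifier

**Proposition 8.** If $u\approx_Nv$, then for every $\approx_n$-class $K$ and each of the four relations $\theta$,
$$\min(t,|W_\theta(u,K)|)=\min(t,|W_\theta(v,K)|).$$

*Proof.* Assume $u\ne v$. Since $u\sim_Nv$, both words have length at least $N$.

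**Equality and subwords.** The case of equality follows from $u\approx_nv$. The case $\sqsubset$ follows from Lemma 6, since $u$ and $v$ have the same strict subwords shorter than $E$.

**Superwords.** Every superword of $u$ contains a loop. So $W_\sqsupset(u,K)$ is infinite if $u$ is a subword of some $y\in K$, and is empty otherwise. The same holds for $v$. By symmetry, it suffices to assume $u\sqsubseteq y\in K$ and to find a superword of $v$ in $K$.

Run $y$ in the deterministic automaton whose states are the $\approx_n$-classes. The run visits strongly connected components $S_0,\dots,S_r$, passing between them on letters $c_1,\dots,c_r$. Deleting loops does not remove these transitions, so $r<D$. Let $B_i$ be the set of labels of transitions inside $S_i$, and put
$$J=B_0^*(c_1+\varepsilon)B_1^*\cdots(c_r+\varepsilon)B_r^*.$$
The language $J$ is closed under subwords and contains $u$. By strong connectivity, each word of $J$ is a subword of a word of $K$.

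Each nonempty left quotient of $J$ is a final segment of the displayed product, possibly the empty product. Thus $J$ has a deterministic automaton with $2r+3$ linearly ordered states and no backward transitions. Suppose $v\notin J$, and keep only the letters of $v$ at which this automaton changes state. We obtain a subword $v'\notin J$ of length at most $2r+2\le2D\le N$. Then $v'\sqsubseteq u$, a contradiction. Hence $v\in J$, as required.

**Incomparable words.** A word shorter than $D$ is incomparable with $u$ exactly when it is incomparable with $v$. We may therefore assume that $K$ contains a word of length at least $D$. There are two cases, according to the definition of $u\approx_Nv$.

*Case (ii): both words have more than $N$ defects.* By deleting loops, find a word $\alpha z\beta\in K$ of length in $[D,2D)$ with a loop $z$ of length at most $D$. Every $y_j=\alpha z^j\beta$ lies in $K$ and has at most $|\alpha|+|\beta|<2D$ defects.

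At least $t$ of the words $y_j$ have length in $[|u|,|u|+E)$. If one of them were comparable with $u$, it would arise from $u$ by fewer than $E$ insertions. That would give
$$\delta(u)\le2D+(\pi+1)E\le N,$$
a contradiction. So $|W_\perp(u,K)|\ge t$, and likewise for $v$.

*Case (i): the words are connected by $N$-pumps.* It suffices to treat one pump, so $|v|-|u|=\Delta=\pm\pi^2$. Let $y_1,\dots,y_r\in W_\perp(u,K)$ be distinct, with $r\le t$ and $\bigl||y_i|-|u|\bigr|<E$. We construct distinct $y_1',\dots,y_r'\in W_\perp(v,K)$ with $|y_i'|=|y_i|+\Delta$. These have length greater than $N-E\ge D$, so Lemma 6 and symmetry will finish the proof.

For each $i$, take a certificate for $y_i\perp u$ from Lemma 7, and mark the at most $2E$ integers that it uses as positions. For each pair $y_i,y_j$ of equal length, also mark a position where they differ. At most $2tE+t^2\le3tE$ integers are marked.

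The pump acts on a factor of $u$ of period $\pi$ and length at least $N$. The first $N-E$ positions of this factor are also positions of every $y_i$. Since $N-E\ge(3tE+1)\pi^4E$, they include an unmarked interval $I$ of length $\pi^4E$.

We change the length of every word by $\Delta$, editing only inside $I$.

- In $u$, delete or double $\pi^2$ consecutive letters. By periodicity, the result is $v$.
- In $y_i$, Lemma 5 gives $\pi^4$ disjoint loops inside $I$. Their lengths divide $\pi^2$, so at least $\pi^2$ of them have a common length $d$. Delete or double $\pi^2/d$ of those loops. The result is $y_i'\in K$.

In all these words, marked positions before $I$ stay fixed and marked positions after $I$ move by $\Delta$. Two positions compared by a certificate differ by less than $E$, so they lie on the same side of $I$. Length differences are unchanged. Hence every certificate remains valid, and $y_i'\perp v$. The marked disagreements also survive, so the $y_i'$ are distinct. ∎

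### 3.4 Proof of Theorem B

Put $n_0=\max(\pi,t)$, and let $n_{d+1}$ be the value of $N$ in (5) for $n=n_d$. Since $\binom{n+k}{k}\le(n+1)^k$, we have $n_{d+1}\le n_d^{O(k)}$. Therefore
$$n_s\le2^{2^{s^{O(1)}}}.$$

We claim that a formula with one free variable and quantifier depth at most $d$ defines a union of $\approx_{n_d}$-classes. For $d=0$, this follows from the choice of $\eta$.

For the inductive step, it suffices to consider $\exists^{\ge t'}y\,\chi(x,y)$, where $t'\le t$ and $\chi$ has depth at most $d$. The formula $\chi$ is a Boolean combination of comparisons between $x$ and $y$ and of formulas with at most one free variable. By induction, its set of witnesses at $x=u$ is a disjoint union of sets $W_\theta(u,K)$, where the pairs $(\theta,K)$ that occur depend only on the $\approx_{n_d}$-class of $u$. Proposition 8 now proves the claim.

Take $D$ and $E$ for $n=n_s$. By the same decomposition and Lemma 6, a quantifier evaluated at $u$ may be restricted to words shorter than $(|u|+1)D+E$. For a closed subformula, take $u=\varepsilon$. After at most $s$ nested quantifiers, all lengths are still at most $2^{2^{s^{O(1)}}}$.

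An alternating machine can thus evaluate the sentence directly. For $\exists^{\ge t'}$, it guesses $t'$ distinct words within the length bound and universally chooses one to check. Negation dualizes the machine, and atoms are checked deterministically. This takes time $2^{2^{s^{O(1)}}}$ and $O(s)$ alternations. ∎

## 4. Modulo counting

The formula $\exists^{r\bmod q}y\,\chi$ says that the number of witnesses is finite and congruent to $r$ modulo $q$ [8]. We will count only subwords of a given word.

Stockmeyer [10] proved that satisfiability of first-order sentences over nonempty finite binary words, with variables ranging over positions and with the order and letter predicates, is not elementary. We prove Theorem C by an elementary reduction from this problem.

### 4.1 Replacing quantifiers by counting

Write the given sentence as a sequence of $d$ quantifiers, each $\exists$ or $\neg\exists$, followed by a quantifier-free matrix. Let $\Gamma_j=\{0,1\}^{j+1}$. A word over $\Gamma_j$ is a binary word with extra tracks $1,\dots,j$. An *extension* of it adds one more track.

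We define languages $L_j\subseteq\Gamma_j^+$ for $0\le j\le2d$. Track $2i$ marks the position of the $i$-th variable, and track $2i-1$ holds an auxiliary set $X_i$. The regular language $L_{2d}$ says that each variable track marks one position and that the matrix holds. For $j<2d$, let
$$w\in L_j\iff\#\{w'\in L_{j+1}\cap R_{j+1}:w'\text{ extends }w\}\bmod q_j\ \in F_j,\tag{6}$$
with the following choices.

- For $j=2i-1$, take $q_j=2$ and $F_j=\{1\}$. The regular language $R_{j+1}$ says that track $2i$ marks exactly one position and that this position is in $X_i$.
- For $j=2i-2$, take $q_j=3$ and $R_{j+1}=\Gamma_{j+1}^+$. Take $F_j=\{1,2\}$ if the $i$-th quantifier is $\exists$, and $F_j=\{0\}$ if it is $\neg\exists$.

Let $Z$ be the set of witnesses for the $i$-th quantifier in a word of length $n$. The number of sets $X_i$ with $|X_i\cap Z|$ odd is $0$ if $Z$ is empty and $2^{n-1}$ otherwise. It is therefore nonzero modulo 3 exactly when a witness exists. By downward induction, $L_0$ is the set of models of the sentence.

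### 4.2 Counting extensions by counting subwords

We implement (6) so that unwanted subwords cancel modulo $q_j$. The cancellation was suggested by the rationality of the Möbius function of the subword order [2].

Let $\Delta_j=\Gamma_j\cup\{\dashv\}$, where $\dashv$ is an end marker. The *children* of $c\in\Gamma_j$ are its two extensions in $\Gamma_{j+1}$. The only child of $\dashv$ is $\dashv$.

The alphabet is $\{a_0,b_0,a_1,b_1\}$. At level $j$, write $a,b$ for the letters with index $j\bmod2$, and $\bar a,\bar b$ for the other two. Number the elements of $\Delta_{j+1}$ as $1,\dots,g$. For $c\in\Delta_j$, define the *block*
$$B_j(c)=\Bigl(\prod_{e=1}^{g}b^{\,\xi(c,e)}aba\Bigr)\,(b\,\bar a\,\bar b\,a)^{m_j},$$
where $\xi(c,e)$ is 1 if $e$ is a child of $c$ and 0 otherwise. Set $m_{2d}=0$. For $j<2d$, let $m_j$ be one more than the greatest length of a block of level $j+1$.

A *$j$-code* of $c_1\cdots c_n$ is $B_j(c_1)\cdots B_j(c_n)$ with arbitrary words over $\{\bar a,\bar b\}$ inserted before, between and after the blocks. The blocks of level $j$ begin with $a$ or $b$. They form a prefix code, because distinct letters have distinct sets of children. So every $j$-code has a unique such decomposition.

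**Lemma 9.** For each $j\le2d$ there is a formula $\psi_j(x)$ that, on every $j$-code of $w{\dashv}$ with $w\in\Gamma_j^+$, holds if and only if $w\in L_j$.

*Proof.* For $j=2d$, use a regular predicate. Let $j<2d$, put $q=q_j$, and fix a $j$-code $x$ of $c_1\cdots c_n=w{\dashv}$.

Every subword of $x$ has a unique leftmost embedding, which we follow letter by letter. Call the position of the $r$-th letter $a$ of $x$ *state $r$*, and call the beginning of $x$ state 0. Each block contains $G=2g+m_j$ letters $a$. Put
$$T=\{ba,aa\}\,a^*\ \text{ if }q=2,\qquad T=\{ba,aa,aba\}\,a^*\ \text{ if }q=3.$$

Consider the state $r=iG+2e-2$, where $0\le i<n$ and $1\le e\le g$. From there, $aa$ and $aba$ lead to state $r+2$. The word $ba$ leads to $r+1$ if $e$ is a child of $c_{i+1}$, and to $r+2$ otherwise. Thus exactly $q$ words of $T$ lead to each state $r'\ge r+2$, and exactly $\xi(c_{i+1},e)$ words of $T$ lead to state $r+1$.

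From state $iG+2g$, the word $B_{j+1}(e)$ embeds within the first $m_j-1$ copies of $b\bar a\bar ba$. So there is a number $\rho_e$, independent of $x$ and $i$, such that $B_{j+1}(e)a^{\rho_e}$ leads from that state to state $(i+1)G$. Define
$$Y_e=a^{2e-2}\;T\;a^{2(g-e)+1}\;B_{j+1}(e)\;a^{\rho_e}.$$
Modulo $q$, the number of words of $Y_e$ leading from state $iG$ to state $(i+1)G$ is $\xi(c_{i+1},e)$, and the number leading to any other given position is 0. From state $nG$, no word of $Y_e$ embeds.

The words of $Y_{e_1}\cdots Y_{e_l}$ are $(j+1)$-codes of $e_1\cdots e_l$. By unique decomposition, different sequences give disjoint products. Each product is also unambiguous, since the text preceding a block of level $j+1$ determines the word chosen from $T$.

Hence the number of subwords of $x$ in $Y_{e_1}\cdots Y_{e_l}$ is 1 modulo $q$ if $l\le n$ and every $e_i$ is a child of $c_i$. Otherwise it is 0 modulo $q$. When $e_1\cdots e_l=w'{\dashv}$, the first alternative says exactly that $w'$ extends $w$.

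Let $Y$ be the union of the products for $w'{\dashv}$ over all $w'\in R_{j+1}$. It is regular, by closure under regular substitution. By (6) and induction, the formula
$$\psi_j(x)=\bigvee_{r\in F_j}\exists^{r\bmod q}y\,\bigl(y\sqsubseteq x\wedge y\in Y\wedge\psi_{j+1}(y)\bigr)$$
has the required property. ∎

*Proof of Theorem C.* Let $C$ be the regular set of $0$-codes of words in $\Gamma_0^+{\dashv}$. The original sentence is satisfiable if and only if $\exists x\,(x\in C\wedge\psi_0(x))$ is true. The alphabets $\Delta_j$ and the blocks have size $2^{O(d)}$, and all the automata and formulas can be constructed in exponential time. An elementary decision procedure would therefore contradict Stockmeyer's theorem. ∎
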